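\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\be}{\bar{e}}
\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\LS}{\operatorname{LS}}

\title{Ladders and stability in tame abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vasey's theorem on stability and the order property in tame abstract elementary classes (AECs):

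\begin{thm}\label{abstract-thm}
For an $\LS(K)$-tame AEC $K$ with amalgamation, these conditions are equivalent:
\begin{enumerate}
\item $K$ is Galois stable in at least one cardinal $\lambda \ge \LS(K)$.
\item The Galois order property fails in $K$.
\item For some infinite $\mu \le \lambda_0 < \beth_{(2^{\LS(K)})^+}$, $K$ is Galois stable in every $\lambda \ge \lambda_0$ satisfying $\lambda^{<\mu} = \lambda$.
\end{enumerate}
\end{thm}

The proof covers the general version for $(<\kappa)$-tame classes. It works directly with Galois types, and the only theorem it quotes is that of Erd\H{o}s and Rado. It also shows that (1) and (3) are equivalent without amalgamation, when types are counted inside each model.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A first-order theory is stable exactly when no formula has the order property. Vasey \cite[Theorem 4.13]{vasey} extended this theorem of Shelah to tame AECs with amalgamation, together with a bound on the first stability cardinal. He expands the class by a predicate for each short Galois type (the Galois Morleyization), compares types and order properties in the two classes, and then combines five earlier results:

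\begin{enumerate}
\item[(a)] Shelah's theorem that a model without a long syntactic order is syntactically stable \cite[Theorem V.A.1.19]{shelah-aec2}.
\item[(b)] The Hanf number for the order property \cite[Section 4]{sh394}.
\item[(c)] The order property for $\alpha$-tuples gives many types of $\alpha$-tuples \cite[Claim 4.8.2]{sh394}.
\item[(d)] Boney's bound on the number of types of long tuples \cite[Theorem 3.1]{boney}.
\item[(e)] The upward stability transfer of Grossberg and VanDieren \cite[Corollary 6.4]{gv}, which rests on the theory of splitting in AECs.
\end{enumerate}

In his introduction, Vasey describes a transparent proof by Galois types alone as a challenge, for lack of a semantic notion of local type.

We give such a proof here. As the local type of an element $a$ we take the function $\bb \mapsto \gtp(a\bb/\emptyset)$, with $\bb$ ranging over tuples of a fixed length. If there are too many of these functions, we find elements $a_i$ and tuples $\bb_j$ such that the type of $a_i\bb_j$ tells whether $i<j$ or $i>j$. We call this a \emph{ladder}. The main point is to \emph{keep the two sides of the ladder apart}. Concatenating them gives the usual order property, from which one recovers only many types of tuples. The ladder itself, once stretched, gives many types of \emph{single elements}, in every cardinal at once. Thus stability in one cardinal bounds the length of ladders, and this bound gives stability in a proper class of cardinals.

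This removes (e) from the proof. The Morleyization, the syntactic order property, and the translations between the two settings disappear as well. What we need of (a)--(d) is proved below from the definitions, without saturated models, a monster model, or the presentation theorem. Amalgamation is needed for only one implication.

The individual techniques are not new. Lemma \ref{local-lem} is Shelah's counting argument (see \cite{sh16} and \cite[Theorem I.2.10]{shelah-fo}), applied to functions instead of formulas. In first-order logic, that argument already shows that instability is witnessed by a formula $\phi(x,\bar{y})$ with $x$ a single variable. Syntactic versions for AECs are given by Leung \cite[Section 6]{leung} and by Paolini and Shelah \cite[Section 3]{ps}, and a related argument with Galois splitting is in \cite[Section 4]{gv}. Lemma \ref{stretch-lem} and Corollary \ref{unstable-cor} adapt (b) and (c) to ladders. They use Morley's method \cite{morley}, in a direct limit form familiar from accessible categories (see \cite{mp} and \cite[Theorem 3.1]{rosicky}). Lemma \ref{long-lem} is (d), which we prove by Shelah's construction of universal extensions (see \cite[Section 2]{gv}). The closest later treatment of the whole theorem that we know is Leung's \cite{leung}. It shortens the proof of (d) and reproves (e) syntactically, but still uses (e) to bound the first stability cardinal. Our contribution is the route through ladders that avoids both (e) and syntax. We have not seen the resulting equivalence without amalgamation stated elsewhere.

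Section \ref{prelim-sec} fixes the definitions, Section \ref{ladder-sec} relates ladders to the number of types, and Section \ref{main-sec} proves the theorem. The results of \cite{vasey} on coheir are a separate application of the Morleyization and are not treated here.

\section{Preliminaries}\label{prelim-sec}

\subsection{Cardinals}

For an infinite cardinal $\kappa$, we write $\kappa^-$ for its predecessor if it has one, and for $\kappa$ otherwise. For infinite $\theta$, put $h(\theta) := \beth_{(2^\theta)^+}$. This is a strong limit cardinal of cofinality $(2^\theta)^+$. Sums of lengths of tuples are ordinal sums.

\begin{fact}[Erd\H{o}s--Rado \cite{er}]\label{er-fact}
Let $\rho$ be an infinite cardinal and $n<\omega$. If the $(n+1)$-element subsets of a set of size $\beth_n(\rho)^+$ are colored with at most $\rho$ colors, then some subset of size $\rho^+$ has all its $(n+1)$-element subsets of the same color.
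\end{fact}

\subsection{Galois types}

For the axioms of an AEC, see \cite[Chapter 4]{baldwin}. The following is in force for the whole paper.

\begin{hypothesis}
$(K,\le)$ is an AEC. Amalgamation and tameness are assumed only where stated.
\end{hypothesis}

An \emph{embedding} $f: M \to N$ is an isomorphism from $M$ onto some $f[M] \le N$. By the union axioms, directed systems of embeddings have direct limits in $K$.

Our definitions are those of \cite{vasey}. Consider triples $(\ba, A, N)$, where $N \in K$, $A \subseteq |N|$, and $\ba$ is a possibly infinite tuple from $N$. Write $(\ba_1,A,N_1) E_{\mathrm{at}} (\ba_2,A,N_2)$ if there are embeddings $f_\ell: N_\ell \to N$ into a common model, fixing $A$ pointwise, with $f_1(\ba_1) = f_2(\ba_2)$. The \emph{Galois type} $\gtp(\ba/A;N)$ is the class of $(\ba,A,N)$ under the transitive closure of $E_{\mathrm{at}}$. We say simply ``type'', and write $\gtp(\ba;N)$ when $A$ is empty.

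\begin{remark}\label{basic-rmk}
We will use these immediate consequences of the definition.
\begin{enumerate}
\item Embeddings fixing $A$ preserve types over $A$. The type of a tuple over $A$ determines the type of each subtuple, in any order, over each subset of $A$.
\item\label{basic-param} If $\bb$ enumerates $B$, then $\gtp(\ba/B;N) = \gtp(\ba'/B;N)$ if and only if $\gtp(\ba\bb;N) = \gtp(\ba'\bb;N)$. For the ``if'' direction, rename the models witnessing the equality so that every copy of $\bb$ is $\bb$ itself.
\item\label{basic-count} If $\theta \ge \LS(K) + |\gamma|$, there are at most $2^\theta$ types of $\gamma$-tuples over $\emptyset$. Indeed, $\gtp(\ba;N)$ is determined by the isomorphism type of $(M,\ba)$, for any $M \le N$ of size at most $\theta$ containing $\ba$.
\item\label{basic-ap} If $K$ has amalgamation, then $E_{\mathrm{at}}$ is already transitive: amalgamate the two witnesses over the middle model.
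\end{enumerate}
\end{remark}

\begin{defin}\label{main-def}
Let $\kappa$ and $\lambda$ be infinite cardinals and $\alpha>0$ an ordinal.
\begin{enumerate}
\item $K$ is \emph{$(<\kappa)$-tame} if any two distinct types of single elements over a model $M$ differ over some $B \subseteq |M|$ with $|B|<\kappa$. We write \emph{$\kappa$-tame} for $(<\kappa^+)$-tame.
\item $K$ is \emph{$\alpha$-stable in $\lambda$} if for all $N \in K$ and all $A \subseteq |N|$ with $|A| \le \lambda$, the $\alpha$-tuples of $N$ realize at most $\lambda$ types over $A$. \emph{Stable} means $1$-stable.
\item $K$ has the \emph{$\alpha$-order property} if for every cardinal $\chi$, some $N \in K$ contains $\alpha$-tuples $\seq{\ba_i : i<\chi}$ such that $\gtp(\ba_i\ba_j;N) \neq \gtp(\ba_k\ba_l;N)$ whenever $i<j$ and $k>l$. It has the \emph{order property} if this holds for some $\alpha$, and the \emph{$(<\kappa)$-order property} if it holds for some\footnote{Only $|\alpha|$ matters. Letting $\alpha<\kappa$ depend on $\chi$ gives the same notion, since one value must occur for unboundedly many $\chi$.} $\alpha<\kappa$.
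\end{enumerate}
\end{defin}

\begin{remark}\label{stab-rmk}
Let $\lambda \ge \LS(K)$. Enlarging $A$ does not decrease the number of types, so it suffices to check $\alpha$-stability in $\lambda$ over models $M \le N$ of size at most $\lambda$. If $K$ has amalgamation, then a single extension of $M$ realizes all types of elements over $M$: they form a set, and we can amalgamate realizations one at a time, taking unions at limits. In that case stability has its usual meaning, and if $K$ is stable in $\lambda$, the extension can be shrunk to size at most $\lambda$.
\end{remark}

\section{Ladders}\label{ladder-sec}

\begin{defin}
Let $\alpha>0$ and $\beta$ be ordinals and let $I$ be a linear order. An \emph{$(\alpha,\beta)$-ladder} in $N \in K$, indexed by $I$, is a sequence $\seq{(\ba_i,\bb_i) : i \in I}$ of $\alpha$-tuples $\ba_i$ and $\beta$-tuples $\bb_i$ from $N$ such that
\[
\gtp(\ba_i\bb_j;N) \neq \gtp(\ba_k\bb_l;N) \quad \text{whenever } i<j \text{ and } k>l.
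\]
If $I$ is a cardinal, we call it the \emph{length} of the ladder. We say that $K$ has such a ladder if one of its models does.
\end{defin}

\begin{remark}\label{op-rmk}
The $\alpha$-order property gives $(\alpha,\alpha)$-ladders of all lengths: take $\bb_i = \ba_i$. Conversely, $(\alpha,\beta)$-ladders of all lengths give the $(\alpha+\beta)$-order property, witnessed by the tuples $\ba_i\bb_i$.
\end{remark}

\subsection{From many types to a ladder}

\begin{defin}
Let $N \in K$, $A \subseteq |N|$, and $a \in |N|$. The \emph{local $\beta$-type} of $a$ over $A$ is the function $t_a$ on $\fct{\beta}{A}$ given by $t_a(\bb) := \gtp(a\bb;N)$.
\end{defin}

\begin{lem}\label{local-lem}
Let $\beta$, $\chi$, $\lambda$ be cardinals with $\chi \ge \LS(K)+\beta$ and $\lambda = \lambda^{2^\chi}$ infinite. Suppose that $N \in K$ has no $(1,\beta+\beta)$-ladder of length $\chi$. If $A \subseteq |N|$ and $|A| \le \lambda$, then the elements of $N$ have at most $\lambda$ local $\beta$-types over $A$.
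\end{lem}
\begin{proof}
Each $t_a$ maps $X := \fct{\beta}{A}$ into the set $T$ of types of $(1+\beta)$-tuples over $\emptyset$. We have $|X| \le \lambda$ and, by Remark \ref{basic-rmk}(\ref{basic-count}), $|T| \le 2^\chi \le \lambda$. So there are at most $\lambda$ partial functions from $X$ to $T$ of size at most $\chi$. For each one that extends to some $t_a$, choose one such $a$. This gives $D \subseteq |N|$ with $|D| \le \lambda$ such that:
\begin{itemize}
\item[$(\ast)$] For every $a \in |N|$ and every $X_0 \subseteq X$ of size at most $\chi$, some $d \in D$ satisfies $t_d \rest X_0 = t_a \rest X_0$.
\end{itemize}

For $C \subseteq D$ of size at most $\chi$, let $\bb \sim_C \bc$ mean that $t_d(\bb) = t_d(\bc)$ for all $d \in C$. This equivalence relation on $X$ has at most $|T|^\chi \le 2^\chi$ classes, so at most $|T|^{2^\chi} \le \lambda$ functions $X \to T$ are constant on each class. There are also at most $\lambda$ choices of $C$. Hence, if the conclusion fails, there is $a \in |N|$ such that for every such $C$, the function $t_a$ separates two $\sim_C$-equivalent tuples.

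By induction on $j<\chi$, we choose $\bb_j,\bc_j \in X$ and then $a_j \in D$ so that:
\begin{enumerate}
\item $t_{a_i}(\bb_j) = t_{a_i}(\bc_j)$ for all $i<j$, but $t_a(\bb_j) \neq t_a(\bc_j)$.
\item $t_{a_j}$ agrees with $t_a$ on $\{\bb_i,\bc_i : i \le j\}$.
\end{enumerate}

\underline{The construction:} For (1), use the choice of $a$ with $C = \{a_i : i<j\}$. For (2), use $(\ast)$.

\underline{The contradiction:} By (1) and (2), $\gtp(a_i\bb_j;N) = \gtp(a_i\bc_j;N)$ if and only if $i<j$. Whether this equality holds depends only on $\gtp(a_i\bb_j\bc_j;N)$. So $\seq{(a_i,\bb_i\bc_i) : i<\chi}$ is a $(1,\beta+\beta)$-ladder in $N$.
\end{proof}

\subsection{From ladders to many types}

\begin{lem}\label{stretch-lem}
Let $\theta \ge \LS(K)+|\alpha|+|\beta|$. If $K$ has $(\alpha,\beta)$-ladders of all lengths below $h(\theta)$, then it has one indexed by any given linear order $I$.
\end{lem}
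\begin{proof}
For each cardinal $\chi<h(\theta)$, fix a ladder $\seq{(\ba_i,\bb_i) : i \in I_\chi}$ in a model $N^\chi$, where the $I_\chi$ are pairwise disjoint and $I_\chi$ has order type $\chi$. The letters $u,v,w$ denote nonempty finite sets.

For $u \subseteq I_\chi$, choose by induction on $|u|$ a model $N_u \le N^\chi$ of size at most $\theta$ which contains $\ba_i\bb_i$ for $i \in u$ and includes $N_v$ for $v \subsetneq u$. By coherence, $N_v \le N_u$. List the elements of $N_u$, with repetitions allowed, in a tuple $\be_u$ of length $\alpha+\beta+\theta$, so that $\be_{\{i\}}$ begins with $\ba_i\bb_i$. Define the \emph{color} of $u$ to be the isomorphism type of $N_u$ expanded by constants for all the tuples $\be_v$, $v \subseteq u$. Here the constants for $\be_v$ are labeled by the positions that the elements of $v$ occupy in $u$. There are at most $2^\theta$ colors.

Given colors $c_1,\dots,c_n$, call a subset of some $I_\chi$ \emph{$n$-good} if for $1 \le m \le n$, all its $m$-element subsets have color $c_m$. We choose $c_1,c_2,\dots$ so that for each $n$ there are $n$-good sets of all sizes below $h(\theta)$. For $n=0$, the sets $I_\chi$ will do. Suppose $c_1,\dots,c_n$ are chosen. For each cardinal $\rho$ with $2^\theta \le \rho<h(\theta)$, apply Fact \ref{er-fact} to an $n$-good set of size $\beth_n(\rho)^+$. We get an $n$-good set of size $\rho^+$ whose $(n+1)$-element subsets share a color. As $h(\theta)$ has cofinality greater than $2^\theta$, one color arises in this way for unboundedly many $\rho$. Take it as $c_{n+1}$.

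Fix for each $n \ge 1$ an $n$-good set $Y_n$ with exactly $n$ elements. For $u \subseteq I$, let $\pi_u: u \to Y_{|u|}$ be the increasing bijection and put $M_u := N_{Y_{|u|}}$. If $v \subseteq u$, then $Y_{|v|}$ and $\pi_u[v]$ have the same color, and $N_{\pi_u[v]} \le M_u$. So there is an embedding $f_{v,u}: M_v \to M_u$ with
\[
f_{v,u}(\be_{\pi_v[w]}) = \be_{\pi_u[w]} \quad \text{for all } w \subseteq v.
\]
We have $f_{v,u} \circ f_{w,v} = f_{w,u}$, because the two sides agree on $\be_{\pi_w[w]}$, which lists $M_w$. Let $N$ be the direct limit of this directed system. For $s \in I$, let $\ba'_s\bb'_s$ be the image of the first $\alpha+\beta$ entries of $\be_{Y_1}$ under the limit embedding $M_{\{s\}} \to N$.

Write $Y_2 = \{i,j\}$ with $i<j$. For any $s<t$ in $I$, the limit embedding $M_{\{s,t\}} \to N$ sends $\ba_i\bb_i\ba_j\bb_j$ to $\ba'_s\bb'_s\ba'_t\bb'_t$. Therefore
\[
\gtp(\ba'_s\bb'_t;N) = \gtp(\ba_i\bb_j;N_{Y_2}), \qquad \gtp(\ba'_t\bb'_s;N) = \gtp(\ba_j\bb_i;N_{Y_2}).
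\]
The two right-hand sides do not depend on $s$ and $t$, and they are distinct because we started from ladders. So $\seq{(\ba'_s,\bb'_s) : s \in I}$ is a ladder.
\end{proof}

In the next statement, the length of the types counted is $\alpha$, whatever $\beta$ is. This is what we gain by keeping the two sides apart.

\begin{cor}\label{unstable-cor}
Under the hypotheses of Lemma \ref{stretch-lem}, $K$ is not $\alpha$-stable in any $\lambda \ge \theta$.
\end{cor}
\begin{proof}
Let $\sigma$ be the least cardinal with $2^\sigma>\lambda$. Then $\sigma \le \lambda$, so $J := \fct{<\sigma}{2}$ has size at most $\lambda$. Order $I := J \cup \fct{\sigma}{2}$ lexicographically, after padding each member of $J$ to length $\sigma$ with the value $\frac{1}{2}$. Take an $(\alpha,\beta)$-ladder $\seq{(\ba_s,\bb_s) : s \in I}$ in some $N$, and let $A$ be the set of entries of the tuples $\bb_r$, $r \in J$. Then $|A| \le \lambda$.

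If $s<t$ are in $\fct{\sigma}{2}$, their longest common initial segment $r \in J$ satisfies $s<r<t$. Hence $\gtp(\ba_s\bb_r;N) \neq \gtp(\ba_t\bb_r;N)$. By Remark \ref{basic-rmk}(\ref{basic-param}), the tuples $\ba_s$, $s \in \fct{\sigma}{2}$, realize $2^\sigma>\lambda$ different types over $A$.
\end{proof}

\section{Stability and the order property}\label{main-sec}

\subsection{Types of long tuples}

To rule out the order property for tuples of every length, we need one more count. It is the only step that requires amalgamation.

\begin{lem}\label{long-lem}
Suppose $K$ has amalgamation and is stable in $\lambda \ge \LS(K)$. If $\alpha$ is a cardinal with $\lambda^\alpha = \lambda$, then $K$ is $\alpha$-stable in $\lambda$.
\end{lem}
\begin{proof}
Let $M_0 \le N_0$ with $\|M_0\| \le \lambda$. Since $\alpha<\lambda$, Remark \ref{stab-rmk} gives an increasing continuous chain $\seq{M_i : i \le \alpha}$ of models of size at most $\lambda$ in which $M_{i+1}$ realizes every type of an element over $M_i$. The model $M_\alpha$ has at most $\lambda^\alpha = \lambda$ tuples of length $\alpha$. So it suffices to show that it realizes $\gtp(\ba/M_0;N_0)$ for each $\ba = \seq{a_i : i<\alpha}$ from $N_0$.

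We build increasing continuous chains of models $\seq{N_i : i \le \alpha}$ and of embeddings $f_i: M_i \to N_i$, such that $f_0$ is the inclusion and $a_i$ is in the range of $f_{i+1}$. Then $f_\alpha^{-1}(\ba)$ is the required realization.

At limits, take unions. Given $f_i$, extend it to an isomorphism $g: N' \cong N_i$ with $M_i \le N'$. Some $b \in |M_{i+1}|$ realizes $\gtp(g^{-1}(a_i)/M_i;N')$. By Remark \ref{basic-rmk}(\ref{basic-ap}) and renaming, there are $N'' \ge N'$ and an embedding $f: M_{i+1} \to N''$ fixing $M_i$ with $f(b) = g^{-1}(a_i)$. Extend $g$ to an isomorphism $g'$ from $N''$ onto some $N_{i+1} \ge N_i$, and put $f_{i+1} := g' \circ f$. This extends $f_i$ and sends $b$ to $a_i$.
\end{proof}

\subsection{The main theorem}

The equivalence of (\ref{c-some})--(\ref{c-spec}) below is \cite[Theorem 4.13]{vasey}. The bound is written there as $h^\ast(\kappa+\LS(K)^+)$, which by definition is $h((\kappa+\LS(K)^+)^-)$, that is, our $h(\theta)$.

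\begin{thm}\label{main-thm}
Suppose $K$ is $(<\kappa)$-tame and has amalgamation, and put $\theta := \LS(K)+\kappa^-$. These conditions are equivalent:
\begin{enumerate}
\item\label{c-some} $K$ is stable in some $\lambda \ge \theta$.
\item\label{c-op} The order property fails in $K$.
\item\label{c-short} The $(<\kappa)$-order property fails in $K$.
\item\label{c-spec} For some infinite $\mu \le \lambda_0<h(\theta)$, $K$ is stable in every $\lambda \ge \lambda_0$ satisfying $\lambda^{<\mu} = \lambda$.
\item\label{c-ladder} For each ordinal $\beta<\kappa$, there is a cardinal $\chi_\beta<h(\theta)$ such that $K$ has no $(1,\beta)$-ladder of length $\chi_\beta$.
\end{enumerate}
Without amalgamation, (\ref{c-some}), (\ref{c-spec}), and (\ref{c-ladder}) are still equivalent.
\end{thm}
\begin{proof}
Trivially (\ref{c-op}) implies (\ref{c-short}). Of the four steps below, only the last uses amalgamation.
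\begin{itemize}
\item \underline{Each of (\ref{c-some}) and (\ref{c-short}) implies (\ref{c-ladder}):} Suppose (\ref{c-ladder}) fails for some $\beta<\kappa$, and note that $|\beta| \le \theta$. Corollary \ref{unstable-cor} with $\alpha=1$ shows that (\ref{c-some}) fails. By Lemma \ref{stretch-lem} and Remark \ref{op-rmk}, $K$ has the $(1+\beta)$-order property, so (\ref{c-short}) fails too.

\item \underline{(\ref{c-ladder}) implies (\ref{c-spec}):} Let $\chi := \theta+\sup_{\beta<\kappa}\chi_\beta$. As $\kappa \le \theta^+<(2^\theta)^+$, we have $\chi<h(\theta)$. Put $\mu := \lambda_0 := (2^\chi)^+<h(\theta)$. Suppose $\lambda \ge \lambda_0$ and $\lambda^{<\mu} = \lambda$, that is, $\lambda^{2^\chi} = \lambda$. Let $M \le N$ with $\|M\| \le \lambda$. For each cardinal $\beta<\kappa$ we have $\beta+\beta<\kappa$, so by Lemma \ref{local-lem} the elements of $N$ have at most $\lambda$ local $\beta$-types over $M$. By tameness and Remark \ref{basic-rmk}(\ref{basic-param}), $\gtp(a/M;N)$ is determined by the local $\beta$-types of $a$ over $M$, as $\beta$ ranges over the cardinals below $\kappa$. There are at most $\theta$ such cardinals, so the elements of $N$ realize at most $\lambda^\theta = \lambda$ types over $M$.

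\item \underline{(\ref{c-spec}) implies (\ref{c-some}):} Take $\lambda := 2^{\lambda_0+\theta}$.

\item \underline{(\ref{c-spec}) implies (\ref{c-op}):} Let $\alpha>0$ be a cardinal and put $\lambda := 2^{\lambda_0+\theta+\alpha}$. Then $K$ is stable in $\lambda$, hence $\alpha$-stable in $\lambda$ by Lemma \ref{long-lem}. By Corollary \ref{unstable-cor}, applied with $\lambda$ in place of $\theta$, $K$ cannot have $(\alpha,\alpha)$-ladders of all lengths. By Remark \ref{op-rmk}, the $\alpha$-order property fails. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract-thm}]
This is the case $\kappa = \LS(K)^+$ of Theorem \ref{main-thm}, where $\theta = \LS(K)$.
\end{proof}

\begin{remark}
In the last sentence of Theorem \ref{main-thm}, types are counted inside one model at a time, as in Definition \ref{main-def} and in \cite{vasey}. Paolini and Shelah \cite{ps} call this \emph{almost stability}. In that generality the bound in Theorem \ref{abstract-thm} cannot be lowered: Leung \cite[Proposition 4.1]{leung} constructs stable $(<\aleph_0)$-tame AECs without amalgamation whose first stability cardinals are cofinal in $h(\LS(K))$.
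\end{remark}

\end{document}
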